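\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\renewcommand{\P}{\text{pr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Rank-based sensitivity analysis without constant effects:\\ convex scores and the price of heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensitivity analyses for matched observational studies are commonly based on ranks, and are justified by assuming that the treatment effect is the same for everyone. We determine when this assumption can be dropped. In matched pairs, the target is the Hodges--Lehmann effect that the statistic would estimate in a randomized experiment on the same subjects, and the answer depends on the convexity of the score function. With strictly convex scores the conventional sensitivity analysis is asymptotically valid as it stands, uniformly over all potential outcomes. Wilcoxon's linear scores need studentization under hidden bias, but not in an experiment. With smooth nonconvex scores, including those of $U$-statistics recommended for their design sensitivity, the Type I error rate can tend to one, and studentization does not help. This answers a question posed by Fogarty (2020). We also find sharp inflations of the sensitivity parameter $\Gamma$ that restore validity: to $(1+\Gamma)^2/2-1$ over all monotone signed rank statistics, to $\Gamma^2$ for the stratified Wilcoxon test, and to the root of a quadratic for the difference in means with multiple controls. With five controls, a bias of $\Gamma=2$ and an average effect of zero can produce a reported sensitivity value of 11.
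\end{abstract}

\section{Introduction}
\subsection{Rank tests and constant effects}
Fisher's randomization test is exact under a hypothesis that specifies every individual effect. Neyman asked instead for inference about an overall effect, with the individual effects left unrestricted. For the difference in means in a randomized experiment, much is now known about reconciling the two. Studentization gives tests that are exact for the sharp null and asymptotically valid for the weak null \citep{jan97,chu13,wu21}. With binary outcomes and balanced designs, Fisher's test is even valid for the weak null in finite samples \citep{sud26}.

In matched observational studies, however, the difference in means is often not the statistic used. The sensitivity analysis of \citet{ros87} and the estimates of \citet{ros93} are most familiar in connection with Wilcoxon's signed rank statistic. Other scores, such as those of \citet{ste81}, \citet{bro81} and \citet{ros11}, can report far greater insensitivity to hidden bias than the mean \citep{ros10,how21}. The resulting intervals are derived for a constant effect. If effects vary, and subjects select treatment according to their gains, it is unclear what those intervals cover.

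\subsection{Heterogeneity in sensitivity analysis}
\citet{fog20} resolved this issue for the mean in matched pairs. He gave a studentized sensitivity analysis that is valid for the sample average treatment effect, and showed that the conventional analysis becomes valid after an arbitrarily small increase in $\Gamma$. He left open whether studentized signed rank tests, $U$-statistics and $M$-statistics are valid for the average effect or for some other causal estimand. \citet{fog23} showed that the conventional analysis of the mean can fail with multiple controls, and supplied a valid replacement.

Existing results for ranks concern different targets. \citet{ros03} bounds the number of positive Walsh averages attributable to treatment, a quantity that depends on the realized assignment. \citet{cau23} and \citet{su24} bound the maximum and the quantiles of the individual effects. For completely randomized experiments, \citet{gho21} identify the limit of the rank sum estimator under heterogeneity. Our estimand is the paired analogue of that limit.

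\subsection{Convexity with hidden bias}
We show that the answer to Fogarty's question is governed by the shape of the score function. Section~\ref{sec:review} defines the estimand and explains why it cannot be the average effect. In \S\ref{sec:convex}, Theorem~\ref{thm:bias} proves that with convex scores no pattern of heterogeneity creates more bias than a constant effect does. Theorem~\ref{thm:valid} shows that with strictly convex scores the conventional critical values are also correct, so that such analyses need no modification. Theorem~\ref{thm:student} gives a studentized analysis for every convex score, and shows that Wilcoxon's statistic requires it. These results place no condition of any kind on the potential outcomes.

Section~\ref{sec:nonconvex} proves the converse for smooth scores, and finds the largest possible overstatement of robustness over all monotone scores. Section~\ref{sec:sets} finds the corresponding sharp corrections for two standard analyses of larger matched sets. Proofs are in the appendix.

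\section{Sensitivity analysis with signed ranks}\label{sec:review}
\subsection{Notation and review}
There are $n$ independent matched pairs. Member $j$ of pair $i$ has fixed potential outcomes $Y_{ij}(1)$ and $Y_{ij}(0)$, and effect $\tau_{ij}=Y_{ij}(1)-Y_{ij}(0)$. The observed treated-minus-control difference $\hat\tau_i$ equals one of the two \emph{potential differences}
\[
a_i=Y_{i1}(1)-Y_{i2}(0),\qquad b_i=Y_{i2}(1)-Y_{i1}(0),
\]
with probabilities $\pi_i$ and $1-\pi_i$. The model of \citet{ros87} holds at $\Gamma\ge1$ if
\begin{equation}\label{eq:model}
1-\theta\le\pi_i\le\theta\quad(i=1,\dots,n),\qquad \theta=\Gamma/(1+\Gamma).
\end{equation}
We call the collection $(a_i,b_i,\pi_i)_{i\le n}$ a \emph{study}. Any real values $a_i,b_i$ can occur, with both members having effect $(a_i+b_i)/2$. Limits are taken along arbitrary sequences of studies. Three distributions will be needed:
\[
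\hat P=\frac1n\sum_{i}\delta_{\hat\tau_i},\qquad
P=\frac1n\sum_i\{\pi_i\delta_{a_i}+(1-\pi_i)\delta_{b_i}\},\qquad
Q=\frac1{2n}\sum_i(\delta_{a_i}+\delta_{b_i}).
\]
Thus $P$ is the expectation of $\hat P$, while $Q$ is what that expectation would be under randomization. The mean of $Q$ is the sample average treatment effect. Model (\ref{eq:model}) implies
\begin{equation}\label{eq:ratio}
2(1-\theta)Q\le P\le2\theta Q .
\end{equation}

\subsection{The conventional analysis}
A \emph{score function} is a nondecreasing $\varphi:(0,1)\to[0,\infty)$ with $\int\varphi=1$ and $\int(1-u)^{1/2}d\varphi(u)<\infty$. The last condition, due to \citet{hoe73}, implies $\int\varphi^2<\infty$. Rank the $|\hat\tau_i|$ in increasing order, give rank $k$ the score $q_k=n\int_{(k-1)/n}^{k/n}\varphi$, and let $\hat S$ be $n^{-1}$ times the total score of the positive differences. Ties are resolved against rejection: zeros are not positive, and $-x$ outranks $x$ when $x>0$. Our asymptotic results are unchanged for scores $q_k'$ with $\sum|q'_k-q_k|=o(n^{1/2})$, such as $\varphi\{k/(n+1)\}$ or the exact scores of the $U$-statistics below.

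The sign test has $\varphi=1$, and Wilcoxon's test has $\varphi(u)=2u$. Stephenson's scores $Mu^{M-1}$ with $M\ge3$ are strictly convex, as are the normal scores, proportional to $\Phi^{-1}\{(1+u)/2\}$. The $U$-statistics $(M,\underline M,M)$ of \citet{ros11} with $2\le\underline M<M$ have scores that are strictly concave near $1$. For example, $(8,7,8)$ has $\varphi(u)=28u^6-24u^7$.

Fix $0<\alpha<1/2$ and write $z=\Phi^{-1}(1-\alpha)$. Let $t_n$ be the $1-\alpha$ quantile of $n^{-1}\sum q_kB_k$, where the $B_k$ are independent Bernoulli$(\theta)$ variables. The \emph{conventional analysis} at $\Gamma$ rejects on the event $C_n(\Gamma)=\{\hat S>t_n\}$. It has level $\alpha$ under Fisher's sharp null for every $n$ \citep{ros87}. By Lindeberg's theorem,
\begin{equation}\label{eq:crit}
n^{1/2}(t_n-\theta)\to z\nu,\qquad \nu^2=\theta(1-\theta)\int\varphi^2 .
\end{equation}
The supremum of the values of $\Gamma$ at which the analysis rejects is the \emph{sensitivity value}.

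\subsection{A weak null for rank tests}
One might hope to use ranks for the average effect, or for some other summary of the $\tau_{ij}$. This is impossible even without hidden bias.

\begin{proposition}\label{prop:no}
For every score function there are two sequences of paired randomized experiments with identical individual effects, averaging zero, such that the upper-tailed test rejects with probability tending to one in the first, and the lower-tailed test does so in the second.
\end{proposition}

The cause is a persistent shift in $\hat S$, so studentized versions fail as well. The appropriate estimand is found by applying the rank estimator to $Q$, just as the average effect is found by applying the mean to $Q$.

For a finitely supported distribution $F$, list its mass in decreasing order of absolute value, with negative values first at ties. Let $p_F(\lambda)$ be the amount of positive mass within the first $\lambda$ of the list, and put
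\[
S(F)=\int_0^1\varphi(1-\lambda)\,dp_F(\lambda).
\]
Then $\hat S=S(\hat P)$. The weak null hypothesis is
\[
H_\varphi:\ S(Q)\le1/2 .
\]
Write $Q-t$ and $t-Q$ for the shifted and reflected versions of $Q$. Call $\Delta$ a \emph{Hodges--Lehmann effect} if $S(Q-\Delta)\le1/2$ and $S(\Delta-Q)\le1/2$; compare \citet{hod63}. Like medians, such values form a nonempty closed interval, and $H_\varphi$ says that one of them is at most zero. For Wilcoxon's scores, $S(F)=\P(X+X'>0)$ with $X,X'$ independent draws from $F$, so $\Delta$ is a median of the Walsh averages of the potential differences.

A constant effect is a Hodges--Lehmann effect for every $\varphi$. In general, the endpoints of the interval are nondecreasing in each $Y_{ij}(1)$ and nonincreasing in each $Y_{ij}(0)$. They depend neither on the realized assignment nor on the hidden bias.

Let $\cN_n(\Gamma)$ be the set of all studies of $n$ pairs satisfying (\ref{eq:model}) and $H_\varphi$.

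\section{Convex scores under effect heterogeneity}\label{sec:convex}
\subsection{Bounding the bias}
The statistic $\hat S$ concentrates around $S(P)$, and the conventional analysis presumes that $S(P)\le\theta$. Under a sharp null, hidden bias changes only the signs of the differences. Under heterogeneity it also changes their ranks, so the score of each pair depends on the assignments in all the others. Convexity ensures that this extra freedom adds no bias.

\begin{theorem}\label{thm:bias}
If $\varphi$ is convex, then every study satisfying (\ref{eq:model}) has
\[
S(P)-\theta\le4\theta(1-\theta)\{S(Q)-1/2\}.
\]
\end{theorem}

The same constant appears in the bound for the mean in \citet[Lemma 2]{fog20}, which is proved one pair at a time. Here we instead write $S(F)$ as the weighted area of a planar region. Hidden bias at worst stretches that region linearly, and an argument of Neyman--Pearson type shows that the region generated by Fisher's null gains the most.

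\subsection{Validity without studentization}
Correct centering does not by itself give the correct size. For the mean, heterogeneity can leave the bias at its maximum while inflating the variance \citep[Theorem 4]{fog20}. With strictly convex scores this cannot happen.

\begin{theorem}\label{thm:valid}
Suppose that $\varphi$ is strictly convex and $\Gamma\ge1$, or that $\varphi$ is convex and $\Gamma=1$. Then
\[
\lim_{n\to\infty}\ \sup_{\cN_n(\Gamma)}\P\{C_n(\Gamma)\}=\alpha .
\]
\end{theorem}

The conventional $1-2\alpha$ sensitivity interval consists of the values $t$ for which the test rejects with neither the data $\hat\tau_i-t$ nor the data $t-\hat\tau_i$. Applying Theorem~\ref{thm:valid} twice at $t=\Delta$ gives the following.

\begin{corollary}\label{cor:interval}
Under the conditions of Theorem~\ref{thm:valid}, the interval computed under constant effects covers each Hodges--Lehmann effect with probability at least $1-2\alpha-o(1)$, uniformly over all studies satisfying (\ref{eq:model}).
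\end{corollary}

The two cases of Theorem~\ref{thm:valid} hold for different reasons. When $\Gamma>1$, near equality in Theorem~\ref{thm:bias} forces the signs to be spread evenly over the ranks, and this controls the variance. When $\Gamma=1$, the total influence of any $j$ pairs is at most the sum of the $j$ largest scores. In particular, the textbook Wilcoxon interval is asymptotically valid in a paired experiment with arbitrary effects. That conclusion concerns the subjects in the experiment, not a population from which they were sampled.

Convexity is compatible with high design sensitivity, the limit of the sensitivity value under a given sampling model. If the differences are independent $N(1/2,1)$ variables, the mean has design sensitivity $3.5$. Stephenson's statistic has design sensitivity $s/(1-s)$, where $s$ is the chance that the largest of $M$ draws in absolute value is positive. This tends to infinity with $M$, and Theorem~\ref{thm:valid} applies for every $M\ge3$.

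\subsection{A studentized analysis and Wilcoxon's statistic}
For convex $\varphi$, let $\sigma_F=p_F'\in\{0,1\}$ and define
\[
I_F(\lambda)=\sigma_F(\lambda)\varphi(1-\lambda)-\int_\lambda^1\sigma_F(s)\varphi'(1-s)\,ds,\qquad
V(F)=\int_0^1I_F^2-\Big(\int_0^1I_F\Big)^2 .
\]
The \emph{studentized analysis} rejects on the event
\[
C^*_n(\Gamma)=C_n(\Gamma)\cap\big\{n^{1/2}(\hat S-\theta)\ge zV(\hat P)^{1/2}\big\}.
\]
For Wilcoxon's scores, let $g_i=n^{-1}\#\{j:\hat\tau_i+\hat\tau_j>0\}$. Then $\hat S=\bar g$ and $V(\hat P)=4n^{-1}\sum(g_i-\bar g)^2$.

\begin{theorem}\label{thm:student}
(a) For convex $\varphi$ and any $\Gamma\ge1$, the studentized analysis has level $\alpha$ under Fisher's sharp null for every $n$, and
\[
\lim_{n\to\infty}\ \sup_{\cN_n(\Gamma)}\P\{C^*_n(\Gamma)\}=\alpha .
\]
(b) For Wilcoxon's scores and every $\Gamma>1$,
\[
\alpha<\limsup_{n\to\infty}\ \sup_{\cN_n(\Gamma)}\P\{C_n(\Gamma)\}\le1-\Phi\{(2/3)^{1/2}z\},
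\]
and the middle expression tends to the upper bound as $\Gamma\to\infty$.
\end{theorem}

At $\alpha=0.05$ the upper bound is $0.090$. Heterogeneity can therefore inflate the size of the familiar Wilcoxon sensitivity analysis, but only to that extent.

\section{Nonconvex scores with hidden bias}\label{sec:nonconvex}
\subsection{A failure that studentization cannot repair}
Call a sequence of tests a \emph{recalibration} of the conventional analysis at $\Gamma$ if it rejects with probability tending to one whenever $\liminf S(P)>\theta$. By Lemma~\ref{lem:conc} in the appendix, this covers every test that compares $n^{1/2}(\hat S-\theta)$ with a threshold that is bounded in probability, whether obtained by studentization or by resampling. Both $C_n$ and $C_n^*$ are recalibrations.

\begin{theorem}\label{thm:fail}
Let $\Gamma>1$, and suppose that $\varphi$ is strictly concave on some interval. There is a sequence of studies with bounded outcomes, satisfying (\ref{eq:model}), for which $\lim S(Q)<1/2$ and $\lim S(P)>\theta$. Along this sequence, every recalibration has Type I error rate tending to one.
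\end{theorem}

A twice continuously differentiable function that is not convex is strictly concave somewhere. Theorems~\ref{thm:student}(a) and~\ref{thm:fail} therefore give a characterization.

\begin{corollary}\label{cor:iff}
Let $\Gamma>1$, and let the score function $\varphi$ be twice continuously differentiable on $(0,1)$. Some recalibration has asymptotic level $\alpha$ for $H_\varphi$ if and only if $\varphi$ is convex.
\end{corollary}

The phenomenon is easy to see with Brown's scores, $\varphi(u)=\1\{u>1/3\}+\1\{u>2/3\}$, for which $S(F)=p_F(1/3)+p_F(2/3)$. Let $(a_i,b_i)$ equal $(7,-6)$ in half of the pairs, $(2,-5)$ in a third, and $(1,-1)$ in a sixth. Take $\pi_i=2/3$, so that $\Gamma=2$. Then $S(Q)=1/4+1/4$, so $H_\varphi$ holds, and the average effect is $-1/4$. Yet $S(P)=1/3+7/18=13/18$. In large samples the analysis reports a positive effect that withstands every bias below $13/5=2.6$.

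\begin{remark}[$M$-statistics]
Let $\psi$ be odd, bounded, continuous and nondecreasing, with $\psi(1)>0$. If the scale is fixed in advance, the results of \citet{fog20} apply directly to $\psi(a_i)$ and $\psi(b_i)$, giving a test of $\int\psi\,dQ=0$. Scaling by the median absolute difference, as in \citet{ros07}, can fail at every $\Gamma>1$. Take $\pi_i=\theta$, and let proportions $\beta$, $d$ and $1-\beta-d$ of the pairs equal $(L,-L)$, $(L,-1)$ and $(1/L,-1)$, where $\beta+d/2<1/2<\beta+\theta d$. The scale is $1$ under $Q$ and $L$ under $P$. For small $d$ and large $L$ we have $\int\psi\,dQ<0$. The centered statistic nevertheless converges to $\int\{\psi(x/L)-(2\theta-1)|\psi(x/L)|\}\,dP$, which tends to $2\theta(1-\theta)d\psi(1)>0$ as $L\to\infty$.
\end{remark}

\subsection{Proper asymptotic size at a larger $\Gamma$}
The remedy for bias is to run the analysis at a parameter $\Lambda$ larger than $\Gamma$. For $\varphi\in C^2[0,1]$, measure the departure from convexity by
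\[
D_\varphi=\frac12\int_0^1(1-u)^2\max\{-\varphi''(u),0\}\,du,
\]
and otherwise put $D_\varphi=\infty$.

\begin{theorem}\label{thm:price}
For every score function and every study in $\cN_n(\Gamma)$,
\[
S(P)\le\theta^*:=\theta+(2\theta-1)\min(1-\theta,\,D_\varphi).
\]
Hence $\sup_{\cN_n(\Gamma)}\P\{C_n(\Lambda)\}\to0$ if $\Lambda>\theta^*/(1-\theta^*)$, and in particular if
\[
\Lambda>(1+\Gamma)^2/2-1 .
\]
Conversely, if $1\le\Lambda<(1+\Gamma)^2/2-1$, then $\sup_{\cN_n(\Gamma)}\P\{C_n(\Lambda)\}\to1$ for some score function.
\end{theorem}

Thus, in large samples, a sensitivity value above $7$ from any fixed monotone score guarantees robustness to $\Gamma=3$ under arbitrary heterogeneity, and $7$ cannot be lowered. For smooth scores the loss may be much smaller. The statistic $(8,7,8)$ has $D_\varphi<0.02144$, so that $3.18$ suffices in place of $7$.

\section{Matched sets larger than pairs}\label{sec:sets}
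Now suppose there are $n$ independent sets of bounded size. Set $i$ has $N_i$ members, of whom $k_i$ are treated, with $0<k_i<N_i$. The model holds at $\Gamma$ if the treated subset $A$ is drawn with probability proportional to $\prod_{j\in A}w_{ij}$, where $1\le w_{ij}\le\Gamma$ \citep[\S4]{obs}. The conventional analysis at $\Lambda$ holds the observed responses fixed, and rejects if the largest $p$-value allowed by the model at $\Lambda$ is at most $\alpha$.

\subsection{The stratified Wilcoxon test}
The statistic counts the within-set comparisons in which a treated response exceeds a control response. Assume that no two members of a set have tied potential outcomes. Let $\rho_i$ be the proportion of ordered couples $j\ne l$ with $Y_{ij}(1)>Y_{il}(0)$, and let $\omega_i=k_i(N_i-k_i)$. The weak null is $\sum\omega_i(\rho_i-1/2)\le0$. It says that under randomization, treatment is expected to win at most half of the comparisons.

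\begin{theorem}\label{thm:mw}
If this weak null is true and the model holds at $\Gamma$, the conventional analysis at any $\Lambda>\Gamma^2$ rejects with probability tending to zero. If $1\le\Lambda<\Gamma^2$, there are a design and potential outcomes satisfying these assumptions for which it rejects with probability tending to one.
\end{theorem}

\subsection{The difference in means with multiple controls}
Let every set contain one treated subject and $K$ controls. Define $\Lambda_K\ge1$ by
\begin{equation}\label{eq:LK}
\frac{\Lambda_K(K+\Lambda_K)}{1+K\Lambda_K}=\frac{\Gamma(1+K\Gamma)}{K+\Gamma}.
\end{equation}

\begin{theorem}\label{thm:mean}
Suppose that the model holds at $\Gamma$, the sample average treatment effect is at most zero, the outcomes are uniformly bounded, and $\liminf n^{-1}\sum_i\max_{j\ne l}|Y_{ij}(1)-Y_{il}(0)|>0$. The conventional analysis of the difference in means at any $\Lambda>\Lambda_K$ rejects with probability tending to zero. If $1\le\Lambda<\Lambda_K$, there are binary outcomes with average effect zero, satisfying these assumptions, for which it rejects with probability tending to one.
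\end{theorem}

Since $\Lambda_1=\Gamma$, the case $K=1$ agrees with \citet[Theorem 5]{fog20}. For $K>1$, Theorem~\ref{thm:mean} gives the exact extent of the failure found by \citet{fog23}. Table~\ref{tab} shows that it can be large.

\begin{table}[ht]
\centering
\begin{tabular}{l l|c c c}
Design&Statistic&$\Gamma=1.5$&$\Gamma=2$&$\Gamma=3$\\\hline
Pairs&Convex scores&1.5&2&3\\
Pairs&$(8,7,8)$&1.53&2.07&3.18\\
Pairs&Arbitrary monotone scores&2.13&3.5&7\\
Arbitrary sets&Stratified Wilcoxon&2.25&4&9\\
Two controls&Difference in means&2.21&3.68&7\\
Five controls&Difference in means&5.19&11&25.24
\end{tabular}
\caption{\label{tab}Values of $\Lambda$, rounded up, above which the conventional analysis is asymptotically valid for the corresponding weak null at $\Gamma$. The second row is an upper bound. The other rows are sharp.}
\end{table}

\section{Concluding remarks}
In paired studies, an investigator need not choose between the power of rank statistics and freedom from the constant effects assumption. Strictly convex scores provide both, using existing critical values, and Wilcoxon's scores do so after one further variance calculation. With nonconvex scores or larger sets, part of a reported sensitivity value may be due to the assumption itself. Theorems~\ref{thm:price}--\ref{thm:mean} bound that part, and can be applied to a published analysis without access to its data.

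The guarantees under heterogeneity are asymptotic, and cannot be made exact for these tests. With three pairs equal to $(1,-2)$ and two equal to $(1,1)$, Wilcoxon's weak null holds, yet the $0.05$-level test rejects with probability $1/8$ in a randomized experiment. Our characterization also assumes smoothness. We have not classified all step functions, nor found the exact correction for each individual nonconvex score.

\appendix
\section{Proofs}
\subsection{Notation and two preliminary lemmas}
Put $c=4\theta(1-\theta)$, $f(\lambda)=\varphi(1-\lambda)$ and $f(1)=\varphi(0+)$. Let $\mu$ be the measure on $(0,1]$ with $f(\lambda)=\mu[\lambda,1]$ almost everywhere. Then
\[
S(F)=\int p_F\,d\mu,\qquad\int\lambda\,d\mu=1,\qquad\int\lambda^{1/2}d\mu<\infty .
\]
If $\varphi$ is locally absolutely continuous, as it is when convex, then $\mu$ has density $m=-f'\ge0$ on $(0,1)$ and an atom $f(1)$ at $1$. Set $m=0$ on $[1,\infty)$. For convex $\varphi$ we may take $m$ to be nonincreasing on all of $(0,\infty)$.

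The first lemma is a version of the classical representation of signed rank statistics through Walsh averages \citep{bau72}. Define
\[
E_F=\{(x,y)\in(0,\infty)^2:\ F[t,\infty)>x\text{ and }F(-\infty,-t]<y\text{ for some }t>0\}.
\]

\begin{lemma}\label{lem:region}
For $x,y>0$ with $x+y<1$, we have $(x,y)\in E_F$ if and only if $x<p_F(x+y)$. Hence $S$ is nondecreasing in stochastic order and, for locally absolutely continuous $\varphi$,
\[
S(F)=f(1)F(0,\infty)+\iint_{E_F}m(x+y)\,dx\,dy .
\]
\end{lemma}
\begin{proof}
If $p_F(x+y)>x$, let $t$ be the smallest positive value within the first $x+y$ of the list. Then $F[t,\infty)>x$, and $F(-\infty,-t]\le x+y-p_F(x+y)<y$.

Conversely, take $t$ as in the definition of $E_F$. The values of magnitude at least $t$ form an initial segment of the list. If its mass is at most $x+y$, then $p_F(x+y)\ge F[t,\infty)>x$. Otherwise the nonpositive mass within the first $x+y$ is less than $y$, and again $p_F(x+y)>x$. The set $E_F$ grows with $F$ in stochastic order, and the formula follows on substituting $\lambda=x+y$.
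\end{proof}

Now list the $2n$ potential differences in the same order, and index them by $j$. Let $s_j$ indicate that the $j$th is positive, and $Z_j$ that it is observed. Put
\[
\xi_j=Z_j-EZ_j,\qquad L_j=n^{-1}\sum_{k\le j}Z_k,\qquad \ell_j=EL_j .
\]
The $\xi_j$ from different pairs are independent, and the two from one pair sum to zero.

\begin{lemma}\label{lem:conc}
In every study, $E|p_{\hat P}(\lambda)-p_P(\lambda)|\le3(\lambda/n)^{1/2}$. Hence $E|\hat S-S(P)|\le3n^{-1/2}\int\lambda^{1/2}d\mu$.
\end{lemma}
\begin{proof}
Take the largest $j\ge0$ with $\ell_j\le\lambda$. Then $\lambda-\ell_j\le\min(\lambda,1/n)\le(\lambda/n)^{1/2}$. Both functions have slopes in $[0,1]$, and $p_{\hat P}(L_j)-p_P(\ell_j)=n^{-1}\sum_{k\le j}s_k\xi_k$. Therefore
\[
|p_{\hat P}(\lambda)-p_P(\lambda)|\le(\lambda-\ell_j)+|L_j-\ell_j|+\Big|n^{-1}\sum_{k\le j}s_k\xi_k\Big| .
\]
Covariances between distinct $\xi_k$ are nonpositive, so each of the last two terms has second moment at most $\ell_j/n$.
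\end{proof}

\subsection{Theorem \ref{thm:bias}}
Write $x'=x/(2\theta)$ and $y'=y/\{2(1-\theta)\}$, and define
\[
E_*=\{(x,y)\in(0,\infty)^2:x'<y'\},\qquad \kappa(x,y)=m(x+y)-m(x'+y').
\]

\begin{lemma}\label{lem:key}
If $\varphi$ is locally absolutely continuous and (\ref{eq:model}) holds, then
\[
S(P)-\theta\le c\{S(Q)-1/2\}+\iint(\1_{E_P}-\1_{E_*})\,\kappa .
\]
\end{lemma}
\begin{proof}
Let $\bar m=\int\lambda m(\lambda)\,d\lambda=1-f(1)$. We have $E_*=\{x<\theta(x+y)\}$ and $dx\,dy=c\,dx'\,dy'$. Thus
\begin{equation}\label{eq:star}
\iint_{E_*}m(x+y)\,dx\,dy=\theta\bar m,\qquad\iint_{E_*}m(x'+y')\,dx\,dy=c\bar m/2 .
\end{equation}
By (\ref{eq:ratio}), $(x,y)\in E_P$ implies $(x',y')\in E_Q$. Since $m\ge0$, it follows that $\iint_{E_P}m(x'+y')\,dx\,dy\le c\iint_{E_Q}m(x+y)\,dx\,dy$. Combining this with (\ref{eq:star}) gives
\begin{equation}\label{eq:area}
\iint_{E_P}m(x+y)-\theta\bar m\le c\Big\{\iint_{E_Q}m(x+y)-\frac{\bar m}2\Big\}+\iint(\1_{E_P}-\1_{E_*})\,\kappa .
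\end{equation}
Next let $\delta=Q(0,\infty)-1/2$. Applying (\ref{eq:ratio}) to $(0,\infty)$ and to its complement gives
\[
P(0,\infty)-\theta\le\min\{2\theta\delta,\ 2(1-\theta)\delta\}\le c\delta,
\]
because $2(1-\theta)\le c\le2\theta$. Multiply by $f(1)$, add to (\ref{eq:area}), and use Lemma~\ref{lem:region}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:bias}}
We have $(x'+y')-(x+y)=(2\theta-1)(y'-x')$. Since $m$ is nonincreasing, $\kappa\ge0$ on $E_*$ and $\kappa\le0$ elsewhere. Lemma~\ref{lem:key} becomes
\begin{equation}\label{eq:deficit}
S(P)-\theta\le c\{S(Q)-1/2\}-\iint_{E_P\triangle E_*}|\kappa| ,
\end{equation}
which implies the theorem.\qed

\subsection{Theorems \ref{thm:valid} and \ref{thm:student}}
The next lemma is an expansion of the kind introduced by \citet{che58}. We prove it directly because we need uniformity over all studies. Neither it nor Lemmas~\ref{lem:conc} and~\ref{lem:major} use the normalization $\int\varphi=1$. Let $I_j$ be the average of $I_P$ over the cell $(\ell_{j-1},\ell_j]$, and put $W=n^{-1/2}\sum_j\xi_jI_j$.

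\begin{lemma}\label{lem:linear}
If $\varphi\in C^2[0,1]$, then $E|n^{1/2}\{\hat S-S(P)\}-W|=O(n^{-1/2})$ uniformly over studies, and $\mathrm{var}(W)\le V(P)$.
\end{lemma}
\begin{proof}
Up to errors $O(1/n)$, we have $\hat S=n^{-1}\sum s_jZ_jf(L_j)$ and $S(P)=n^{-1}\sum s_j(EZ_j)f(\ell_j)$. Expand $f(L_j)$ about $\ell_j$, and recall that $E(L_j-\ell_j)^2\le1/n$. Up to an error $O(1/n)$ in mean absolute value, $\hat S-S(P)$ equals
\[
\frac1n\sum_k\xi_k\Big\{s_kf(\ell_k)-\frac1n\sum_{j\ge k}s_j(EZ_j)m(\ell_j)\Big\}-\frac1{n^2}\sum_{k\le j}s_jm(\ell_j)\xi_j\xi_k .
\]
The expression in braces is $I_k+O(1/n)$. The last sum is a quadratic form in $n$ independent, centered, bounded variables, with coefficients $O(n^{-2})$. Its diagonal part is $O(1/n)$. Its off-diagonal terms are orthogonal, so their sum has standard deviation $O(1/n)$. This proves the first claim.

The contribution of a pair to $n^{1/2}W$ is the centered value of $I_j$ at its observed index. With $\bar I=\int I_P$, Jensen's inequality gives
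\[
\mathrm{var}(W)\le n^{-1}\sum_j(EZ_j)(I_j-\bar I)^2\le V(P).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:major}
If $\varphi\in C^2[0,1]$ is convex and all $\pi_i=1/2$, then $\mathrm{var}(W)\le\frac14\int\varphi^2$.
\end{lemma}
\begin{proof}
Let $d_i$ be the absolute difference between the two values of $I_j$ in pair $i$, so that $\mathrm{var}(W)=(4n)^{-1}\sum d_i^2$. Select any $k$ pairs and put $h=k/(2n)$. Let $U$ be the union of the cells with the larger value in each selected pair, and $U'$ the union of their other cells. Both sets have measure $h$.

Write $p=p_P$ and $r(\lambda)=\lambda-p(\lambda)$. Where $\sigma_P=1$, we have $I_P(\lambda)=f(1)+\int_\lambda^1m\,dr\ge0$. Elsewhere $I_P(\lambda)=-\int_\lambda^1m\,dp\le0$. By Fubini's theorem,
\[
\frac1{2n}\sum_{\text{selected}}d_i=\int_UI_P-\int_{U'}I_P\le hf(1)+\int_0^1m\,dA,
\]
where $A(\lambda)=\int_0^\lambda\{\min(p,h)\,dr+\min(r,h)\,dp\}$. We claim that
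\[
A(\lambda)\le pr-(p-h)_+(r-h)_+\le\int_0^\lambda\min(s/2,h)\,ds .
\]
The first inequality follows by differentiating the middle expression, since $p$ and $r$ are nondecreasing. For the second, if $\lambda\le2h$ the right side is $\lambda^2/4\ge pr$. If $\lambda>2h$ it is $h\lambda-h^2=pr-(p-h)(r-h)$, and $p-h$ and $r-h$ are not both negative.

Because $m$ is nonnegative and nonincreasing, the claim yields
\[
\sum_{\text{selected}}d_i\le2n\int\min(\lambda/2,h)\,d\mu=n\int_0^{k/n}f=q_n+\dots+q_{n-k+1}.
\]
So $(d_i)$ is weakly majorized by $(q_i)$. Hence $\sum d_i^2\le\sum q_i^2\le n\int\varphi^2$.
\end{proof}

The functions $p$ on $[0,1]$ with $p(0)=0$ and slopes in $[0,1]$ form a compact set in the uniform norm. Extend $V$ to this set by putting $\sigma=p'$, $J(\lambda)=\int_\lambda^1\sigma m$, and
\[
V(p)=\int\{\sigma(f-J)^2+(1-\sigma)J^2\}-\Big\{\int(\sigma f-J)\Big\}^2 .
\]
Uniform convergence of $p$ implies weak-star convergence of $\sigma$ in $L^\infty$, and hence pointwise convergence of $J$. Since $0\le J\le f$, the functions $J$ converge in $L^2$. Thus $V$ is continuous, and $V\le\int\varphi^2$. If $p(\lambda)=\theta\lambda$, then $J=\theta\{f-f(1)\}$ and $V(p)=\nu^2$.

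\begin{lemma}\label{lem:tail}
Let $\varphi$ be convex, and suppose that $p_P\to p$ uniformly along a sequence of studies. Then $V(\hat P)\to V(p)$ in probability. For every $x>0$ and every positive $v\ge V(p)$,
\[
\limsup\P[n^{1/2}\{\hat S-S(P)\}\ge x]\le1-\Phi(x/v^{1/2}).
\]
If all $\pi_i=1/2$, this bound also holds with $v=\frac14\int\varphi^2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:conc} and the Lipschitz property show that $p_{\hat P}\to p$ uniformly in probability. This gives the first claim.

For the second we smooth the scores, following the strategy of \citet{haj68}. Let $\tilde m(\lambda)$ be the average of $m(\lambda+s)$ against a smooth density on $s\in[\epsilon,2\epsilon]$. Then $\tilde m$ is smooth on $[0,1]$, nonincreasing, and at most $m$. By dominated convergence, $\eta=\int(m-\tilde m)\lambda^{1/2}d\lambda$ tends to zero with $\epsilon$. Use tildes for the quantities built from $\tilde f(\lambda)=f(1)+\int_\lambda^1\tilde m$.

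Lemma~\ref{lem:conc} applied to $f-\tilde f$, and Lemma~\ref{lem:linear} applied to $\tilde f$, give
\[
E|n^{1/2}\{\hat S-S(P)\}-\tilde W|\le3\eta+o(1).
\]
Also $|I_P-\tilde I_P|\le f-\tilde f$, whose $L^2$ norm is at most $\eta$ by Minkowski's inequality. The standard deviation of $\tilde W$ is therefore at most $v^{1/2}+\eta+o(1)$. When all $\pi_i=1/2$, Lemma~\ref{lem:major} and $\tilde f\le f$ give the same bound with $v=\frac14\int\varphi^2$.

The variable $n^{1/2}\tilde W$ is a sum of independent, centered, uniformly bounded terms. So $\tilde W$ has a normal limit, possibly degenerate, along any subsequence on which its variance converges. By Markov's inequality, the limit superior in the lemma is at most $1-\Phi\{(x-\eta^{1/2})/(v^{1/2}+\eta)\}+3\eta^{1/2}$ once $\eta^{1/2}<x$. Let $\epsilon\to0$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:valid}}
The study with $a_i=-b_i=i$ and $\pi_i=\theta$ belongs to $\cN_n(\Gamma)$. In it, $\hat S$ has exactly the reference distribution, so the rejection probability tends to $\alpha$.

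For the upper bound, compactness allows us to consider only sequences in $\cN_n(\Gamma)$ with $p_P\to p$ uniformly. Theorem~\ref{thm:bias} gives $S(P)\le\theta$. If $\Gamma=1$, or if $p(\lambda)\equiv\theta\lambda$, then Lemma~\ref{lem:tail} applies with $v=\nu^2$, and (\ref{eq:crit}) gives the result.

In the remaining case, $\Gamma>1$, $\varphi$ is strictly convex, and $p(\lambda)\ne\theta\lambda$ on some interval. By Lemma~\ref{lem:region}, a fixed nonempty open subset of $\{x+y<1\}$ lies in $E_P\triangle E_*$ for all large $n$. The function $m$ is positive and strictly decreasing on $(0,1)$, and zero afterwards. So $|\kappa|>0$ almost everywhere on that subset. By (\ref{eq:deficit}), $\limsup S(P)<\theta$. By Lemma~\ref{lem:conc}, the rejection probability tends to zero.\qed

\subsubsection*{Proof of Theorem \ref{thm:student}}
(a) The level under Fisher's null follows from $C_n^*\subseteq C_n$. Take a sequence in $\cN_n(\Gamma)$ with $p_P\to p$, and let $v=\max\{\nu^2,V(p)\}$. By Theorem~\ref{thm:bias}, (\ref{eq:crit}) and Lemma~\ref{lem:tail}, rejection requires $n^{1/2}\{\hat S-S(P)\}\ge zv^{1/2}-o_p(1)$, which has limiting probability at most $\alpha$. In the study with $a_i=-b_i=i$ and $\pi_i=\theta$, we have $V(\hat P)\to\nu^2$ in probability, so the limit $\alpha$ is attained.

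(b) For Wilcoxon's scores, $I_P$ equals $2P(-x,\infty)-2P(0,\infty)$ on the cell of the value $x$. Let $H=\1\{X+X'>0\}$, with $X,X'$ independent draws from $P$. The centered projections of $H$ on $X$ and on $X'$ are orthogonal. Hence
\[
V(P)=4\,\mathrm{var}\{E(H\mid X)\}\le2\,\mathrm{var}(H)=2S(P)\{1-S(P)\}.
\]
Take a null sequence with $p_P\to p$. Either $\lim S(P)<\theta$ and the rejection probability vanishes, or $S(P)\to\theta$ and $V(p)\le2\theta(1-\theta)=3\nu^2/2$. Lemma~\ref{lem:tail} gives the upper bound.

For the lower bound, let $n$ be even, let $\gamma\in(0,1)$ be irrational, and put
\[
u_i=(i-1/2)/n-1/2,\qquad a_i=1+\gamma u_i,\qquad b_i=-(1+u_i),\qquad\pi_i=\theta .
\]
By symmetry, exactly half of the sums $a_i+b_j$ are positive. So $S(Q)=1/2$ and $S(P)=\theta$. The two values of $I_j$ in pair $i$ differ by
\[
2P(-a_i,-b_i]=1+2(1-\theta)\gamma u_i+2\theta\,\mathrm{clip}(u_i/\gamma)+O(1/n),
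\]
where clip denotes truncation to $[-1/2,1/2]$. Square this expression and integrate over $u\in[-1/2,1/2]$. By Lemma~\ref{lem:linear} and Lindeberg's theorem, $n^{1/2}(\hat S-\theta)$ is asymptotically $N\{0,\nu^2R(\gamma)\}$, where
\[
4R(\gamma)=3+(1-\theta)^2\gamma^2+\theta^2(3-2\gamma)+\theta(1-\theta)\gamma(3-\gamma^2).
\]
The rejection probability tends to $1-\Phi\{z/R(\gamma)^{1/2}\}$. Since $R(1)=1$ and $R'(1)=1/2-\theta<0$, this exceeds $\alpha$ for $\gamma$ slightly below $1$. Finally, $R(0)=3(1+\theta^2)/4\to3/2$ as $\Gamma\to\infty$.\qed

\subsection{Theorem \ref{thm:fail} and Proposition \ref{prop:no}}
For an interval $B=[x,x+h]\subset(0,1)$ and $0<t<1$, define
\begin{align}
G_B(t)&=\int_x^{x+th}f-t\int_Bf\nonumber\\
&=t(1-t)h\int_0^1\big[f(x+sth)-f\{x+sth+(1-s)h\}\big]\,ds.\label{eq:G}
\end{align}
Suppose that a proportion $t$ of the mass in $B$ is positive. Relative to an even spread, placing the positive mass first changes $S$ by $G_B(t)$. Placing it last changes $S$ by $-G_B(1-t)$.

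\subsubsection*{Proof of Theorem \ref{thm:fail}}
Work inside an open interval on which $f$ is strictly concave, and hence strictly decreasing. There $G_B(1/2)>0$, and (\ref{eq:G}) shows that $G_B(t)/\{t(1-t)\}$ is strictly increasing in $t$. Choose disjoint closed intervals $B$ and $B'$, and shrink one of them until $G_B(1/2)=G_{B'}(1/2)$. Then
\[
G_B(\theta)>c\,G_B(1/2)=c\,G_{B'}(1/2)>G_{B'}(1-\theta).
\]
Enlarging $B'$ slightly about its midpoint makes $G_{B'}(1/2)>G_B(1/2)$, while keeping the intervals disjoint and $G_B(\theta)>G_{B'}(1-\theta)$.

Write $B=[x_1,x_2]$ and $B'=[x_3,x_4]$. Set $\pi_i=\theta$ and
\[
(a_i,-b_i)=\begin{cases}(2-x_1,\ 2-x_2),&i/n\in B,\\(2-x_4,\ 2-x_3),&i/n\in B',\\(2-i/n,\ 2-i/n),&\text{otherwise.}\end{cases}
\]
In the limit, the positive mass comes first within $B$, comes last within $B'$, and is spread evenly elsewhere. By dominated convergence in $S(F)=\int p_F\,d\mu$,
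\begin{align*}
S(Q)&\to1/2+G_B(1/2)-G_{B'}(1/2)<1/2,\\
S(P)&\to\theta+G_B(\theta)-G_{B'}(1-\theta)>\theta .
\end{align*}
This proves the theorem.\qed

\subsubsection*{Proof of Proposition \ref{prop:no}}
It suffices to construct studies with $\liminf S(Q)>1/2$ in which the collection of effects is symmetric about zero. Lemma~\ref{lem:conc} then gives the first sequence. Negating all outcomes and relabeling the pairs gives the second.

If $\varphi$ is constant, take half of the pairs to be $(1,1)$ and half to be $(1,-3)$. The effects are $\pm1$, and $S(Q)=3/4$.

Otherwise choose $B$ of length less than $1/2$ with $G_B(1/2)>0$, and let $x_0$ be its midpoint. Put $\eta_i=2-x_0$ if $i/n\in B$, and $\eta_i=2-i/n$ otherwise. Give effect $\tau_i=\epsilon$ to the pairs with $i/n\in B$, effect $-\epsilon$ to equally many other pairs, and effect zero to the rest. Let $(a_i,b_i)=(\tau_i+\eta_i,\tau_i-\eta_i)$. For small $\epsilon$, the function $p_Q$ is uniformly within $O(\epsilon+1/n)$ of the function that puts the positive mass first within $B$ and has slope $1/2$ elsewhere. So $S(Q)$ approaches $1/2+G_B(1/2)$ as $n\to\infty$ and then $\epsilon\to0$.\qed

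\subsection{Proof of Theorem \ref{thm:price}}
Fix $\lambda$. The first $\lambda$ of $P$-mass and the first $\lambda$ of $Q$-mass are initial segments of the same list, with the last entry taken fractionally. So one contains the other. By (\ref{eq:ratio}), either $p_P\le2\theta p_Q$, or $\lambda-p_P\ge2(1-\theta)(\lambda-p_Q)$. In the first case,
\[
p_P=(2\theta-1)p_P+2(1-\theta)p_P\le(2\theta-1)\lambda+c\,p_Q .
\]
The second case gives the same bound, as $2(1-\theta)\le c$. Integrating against $\mu$ and using $H_\varphi$ yields
\[
S(P)\le2\theta-1+c/2=\theta+(2\theta-1)(1-\theta)=1-2(1-\theta)^2 .
\]
The odds corresponding to this probability are $(1+\Gamma)^2/2-1$.

If $\varphi\in C^2[0,1]$, let $m_2(\lambda)=\int_\lambda^1(m')_+$ for $\lambda<1$, and zero afterwards. Both $m_2$ and $m_1=m+m_2$ are nonincreasing on $(0,\infty)$, and $\int\lambda m_2=D_\varphi$. Decompose $\kappa=\kappa_1-\kappa_2$ accordingly. In Lemma~\ref{lem:key}, the contribution of $\kappa_1$ is nonpositive. By the calculation in (\ref{eq:star}), applied to $E_*$ and to its complement, the contribution of $\kappa_2$ is at most
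\[
\iint|\kappa_2|=(\theta-c/2)D_\varphi-(1-\theta-c/2)D_\varphi=(2\theta-1)D_\varphi .
\]
This proves $S(P)\le\theta^*$. The statement about rejection follows from Lemma~\ref{lem:conc} and (\ref{eq:crit}).

For the converse, let a proportion $\epsilon$ of the pairs equal $(4,-3)$ and the rest equal $(1,-2)$, with $\pi_i=\theta$. Fix $0<\beta<\theta$. Let $\mu$ place mass $\beta/(\theta\epsilon)$ at $\theta\epsilon$, and mass $2(1-\beta)$ at $1/2$. For small $\epsilon$, up to rounding errors $O(1/n)$,
\[
p_Q(\theta\epsilon)=p_Q(1/2)=\epsilon/2,\qquad p_P(\theta\epsilon)=\theta\epsilon,\qquad p_P(1/2)\ge\theta-1/2 .
\]
Thus $S(Q)\to\beta/(2\theta)+(1-\beta)\epsilon$, which is below $1/2$ for small $\epsilon$. Meanwhile $\liminf S(P)\ge\beta+(1-\beta)(2\theta-1)$, which exceeds $\Lambda/(1+\Lambda)$ when $\beta$ is close to $\theta$.\qed

\subsection{Theorems \ref{thm:mw} and \ref{thm:mean}}
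Write the statistic as $\sum T_i$, with $T_i$ uniformly bounded. Let $e_i(\Lambda)$ be the largest expectation of $T_i$ under the model at $\Lambda$ when the observed responses are held fixed. By Chebyshev's inequality there is a constant $C$ such that the conventional analysis rejects if $\sum\{T_i-e_i(\Lambda)\}\ge Cn^{1/2}$, and does not reject if this sum is at most $-Cn^{1/2}$. The summands are independent and bounded. Put
\[
D_n=n^{-1}\sum_iE\{T_i-e_i(\Lambda)\}.
\]
The rejection probability then tends to zero if $\limsup D_n<0$, and to one if $\liminf D_n>0$.

\subsubsection*{Proof of Theorem \ref{thm:mw}}
Fix a set, and let $\beta_{jl}$ be the probability that $j$ is treated and $l$ is a control. We claim that $\beta_{jl}\le\Gamma\beta_{j'l'}$. Condition on the assignments outside $\{j,l,j',l'\}$. If the remaining members are all treated or all controls, both probabilities vanish. If exactly one is treated, their ratio is $w_j/w_{j'}$. If exactly one is a control, it is $w_{l'}/w_l$. Otherwise two of four are treated, and the ratio is
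\[
\frac{w_j(w_{j'}+w_{l'})}{w_{j'}(w_j+w_l)}\le\frac{1+\Gamma}{1+1/\Gamma}=\Gamma .
\]
This proves the claim. The $\beta_{jl}$ sum to $\omega_i$, so $ET_i\le\omega_i\Gamma\rho_i/(\Gamma\rho_i+1-\rho_i)$. This bound is concave and increasing in $\rho_i$. By Jensen's inequality and the weak null, $\sum ET_i\le\theta\sum\omega_i$.

Next put $\vartheta=\Lambda^{1/2}/(1+\Lambda^{1/2})$. We show that $e_i(\Lambda)\ge\vartheta\omega_i$. Without ties, $e_i(\Lambda)$ depends only on $N_i$ and $k_i$. Draw $k_i$ artificial treated responses from the density equal to $2\vartheta$ on $(1/2,1)$ and $2(1-\vartheta)$ on $(0,1/2)$. Independently draw $N_i-k_i$ control responses from its mirror image. A treated response exceeds a control response with probability $\vartheta$. The likelihood ratio takes the values $\Lambda^{\pm1/2}$, so given the pooled responses, the labels follow the model at $\Lambda$. Thus $\vartheta\omega_i$ is an average of expectations that are each at most $e_i(\Lambda)$. If $\Lambda>\Gamma^2$, then $D_n\le\theta-\vartheta<0$.

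For sharpness, take one treated subject and $K$ controls, with $K$ odd. Give half of the members $w_{ij}=\Gamma$ and treated outcomes above every control outcome. Give the rest $w_{ij}=1$ and treated outcomes below every control outcome. Then $\rho_i=1/2$ and $ET_i=\theta K$. The quantity $e_i(\Lambda)/K$ is the root $e$ of
\[
\sum_{j=0}^K\{\Lambda(j/K-e)_+-(e-j/K)_+\}=0 .
\]
As $K\to\infty$ it tends to the root in $(0,1)$ of $\Lambda(1-e)^2=e^2$, which is $\vartheta$. If $\Lambda<\Gamma^2$, then $D_n$ is a positive constant for a large fixed $K$.\qed

\subsubsection*{Proof of Theorem \ref{thm:mean}}
Taking $T_i$ to be the treated response gives the same test as the difference in means. The model at $\Lambda$ allows exactly those probability vectors whose entries have ratios at most $\Lambda$. The true probability $\varrho_j$ that member $j$ is treated lies between $\varrho_-=1/(1+K\Gamma)$ and $\varrho_+=\Gamma/(K+\Gamma)$. By (\ref{eq:LK}), there is $b>0$ with
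\[
\varrho_-=b(K+1/\Lambda_K),\qquad\varrho_+=b(K+\Lambda_K).
\]
We compare the conventional centering with an inverse probability weighted estimator, a connection also used by \citet{fog23}. When $j$ is treated, place probability $b/\varrho_j$ on each control and the remainder on $j$. The ratio of the latter probability to the former is $\varrho_j/b-K\in[1/\Lambda_K,\Lambda_K]$, so this vector is allowed at $\Lambda_K$. Hence
\[
T_i-e_i(\Lambda_K)\le\frac b{\varrho_j}\sum_{l\ne j}\{Y_{ij}(1)-Y_{il}(0)\}.
\]
Taking expectations gives $E\{T_i-e_i(\Lambda_K)\}\le bK\sum_j\tau_{ij}$, and these bounds have a nonpositive sum over $i$.

For $\Lambda>\Lambda_K$, there is $\epsilon>0$ such that any vector allowed at $\Lambda_K$ is still allowed at $\Lambda$ after mass $\epsilon$ is moved from the smallest response to the largest. So $e_i(\Lambda)-e_i(\Lambda_K)$ is at least $\epsilon$ times the range of the observed responses. The expected range is at least $\varrho_-\max_{j\ne l}|Y_{ij}(1)-Y_{il}(0)|$. Thus $\limsup D_n<0$.

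For sharpness, use two kinds of set in equal numbers. In the first, all potential outcomes are $0$ except $Y_{i1}(1)=1$, and $\varrho_1=\varrho_+$. In the second, all are $1$ except $Y_{i1}(1)=0$, and $\varrho_1=\varrho_-$. The average effect is zero, and
\[
D_n=\frac K2\Big(\frac{\varrho_+}{K+\Lambda}-\frac{\varrho_-}{K+1/\Lambda}\Big),
\]
which is positive exactly when $\Lambda<\Lambda_K$.\qed

\end{document}
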